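\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\V}{\mathcal V}

\title[Fullness by linear algebra]{The functor $K_0^{\operatorname{gr}}$ is full by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Va\v s states that a morphism between the pointed graded Grothendieck groups of two unital Leavitt path algebras lifts to a unital graded algebra homomorphism if the first graph is countable, and that an injective morphism has an injective lift. We give a short proof which starts from the defining relations and uses only elementary properties of matrices over a field. It requires no computation of the monoid of graded projective modules and no uniqueness theorem. The same method gives weak faithfulness and extends fullness to countable graphs with infinitely many vertices.
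\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $E$ a directed graph. Path length gives the Leavitt path algebra $L_K(E)$ a $\Zset$-grading, and the infinite cyclic group $\Gamma=\langle t\rangle$ acts by shifts on the graded Grothendieck group, denoted by $K_0^{\gr}(L_K(E))$ or $K_0^\Gamma(L_K(E)).$ Hazrat conjectured in \cite{Hazrat} that this ordered module, with its order-unit, classifies the algebras of finite graphs up to graded isomorphism, and also that the functor $K_0^\Gamma$ is full. A recent preprint of Bilich and Dor-On \cite{BD} gives counterexamples to classification. Fullness, on the other hand, was proved independently by Arnone \cite{Arnone} and Va\v s \cite{Vas}. The version in \cite[Theorem 3.2]{Vas} allows both sinks and infinite emitters, and it is the one we reprove here (Theorem \ref{theorem_fullness}).

The proof in \cite{Vas} constructs the lift from three results which it quotes.
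\begin{enumerate}[(a)]
\item The monoid $\V^\Gamma(L_K(E))$ of finitely generated graded projective modules has a presentation in terms of $E$ (see \cite[Section 5]{AHLS}).
\item This monoid is cancellative (\cite[Corollary 5.8]{AHLS}).
\item The Graded Uniqueness Theorem holds (\cite[Theorem 2.2.15]{AAS}).
\end{enumerate}
Most of the depth lies in (a) and (b). They are obtained in \cite{AHLS} by passing through a smash product to the algebra of a covering graph. One then applies the computation of its monoid of projective modules from \cite{AG}, which rests on Bergman's theory of universal ring constructions \cite{Bergman}.

The other proofs known to us also start from a computation of the invariant, and none of them allows infinite emitters. Arnone \cite{Arnone} treats finite graphs through their Bowen--Franks modules. His construction works over commutative rings and preserves the involution and the diagonal, features which we do not address. Brix, Dor-On, Hazrat and Ruiz \cite{BDHR} give a simplified proof for finite graphs without sinks, using Krieger's dimension group and a bridging bimodule. Damalerio, Hazrat and Nam \cite{DHN} extend fullness to vertex-weighted graphs, using the graded form of Bergman's constructions and a cancellation theorem for the talented monoid.

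Our point is that the invariant does not have to be computed. In place of (a), (b) and (c), we use one observation (Lemma \ref{lemma_matricial}):
\begin{center}
finitely many graded endomorphisms of a finitely generated graded free module\\ lie in a finite product of matrix algebras over $K.$
\end{center}
The proof is an induction which does not use the relation (CK2), so it makes no distinction between regular vertices, sinks and infinite emitters. The induction also shows that the vertices generate $K_0^\Gamma,$ which is all we need of (a). Statement (b) becomes subtraction of ranks, and (c) is replaced by the fact that a nonzero ideal of a product of matrix algebras contains a nonzero idempotent. Section \ref{section_fullness} contains the entire proof and depends only on the basic facts listed in section \ref{section_prerequisites}.

Several ingredients are borrowed. For the free module of rank one, the displayed statement is the known description of $L_K(E)_0$ (\cite[Proposition 2.1.14 and Corollary 2.1.16]{AAS}), which suffices for the study of $K_0^\Gamma$ when the grading is strong (see \cite{Hazrat}). Adjoining one level at a time as an ideal is a standard way to analyze the cores of Toeplitz and Cuntz--Pimsner algebras (see \cite{Katsura}), and \cite{ES} derives the $K$-theory of graph $C^*$-algebras directly from the relations. Our construction of the lift keeps the plan of \cite{Vas}: split the identity among the vertices and then split each vertex among its edges. We phrase it as an action on a module, a viewpoint used in \cite[Proposition 3.1]{BDHR}. The reduction of injectivity to degree zero comes from the usual proof of (c) (see \cite{Tomforde}).

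In section \ref{section_faithfulness}, we deduce the weak faithfulness result \cite[Theorem 4.1]{Vas}. In section \ref{section_reflections}, we consider the cardinality assumptions. Neither section is needed for fullness.

\section{Prerequisites}\label{section_prerequisites}

Throughout, $K$ is any field and modules are right modules. A subalgebra need not contain the identity of the ambient algebra.

\subsection{Matricial algebras}
Idempotents $p$ and $q$ of a ring $A$ are {\em equivalent}, written $p\sim q,$ if $p=xy$ and $q=yx$ for some $x,y\in A.$ One can then take $x\in pAq$ and $y\in qAp.$ An algebra is {\em matricial} if it is isomorphic to a finite, possibly empty, product of full matrix algebras over $K.$ We use two facts about such algebras.
\begin{enumerate}
\item[(M1)] Every ideal is the product of some of the factors. Hence, a nonzero ideal contains a nonzero idempotent, every quotient is matricial, and idempotents lift from quotients.
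\item[(M2)] Two idempotents are equivalent exactly when they have equal ranks in every factor. Hence, every idempotent is equivalent to a sum of distinct diagonal matrix units.
\end{enumerate}

\subsection{Leavitt path algebras}
A graph $E$ has vertices $E^0,$ edges $E^1,$ and source and range maps $\so$ and $\ra.$ A vertex is {\em regular} if it emits a finite and nonzero number of edges. The algebra $L_K(E)$ is the universal $K$-algebra with generators $v\in E^0$ and $e,e^*$ for $e\in E^1,$ and with the following relations.
\begin{enumerate}
\item[(V)] The vertices are mutually orthogonal idempotents.
\item[(E)] $\so(e)e=e=e\ra(e)$ and $\ra(e)e^*=e^*=e^*\so(e)$ for $e\in E^1.$
\item[(CK1)] $e^*g=\delta_{e,g}\ra(e)$ for $e,g\in E^1.$
\item[(CK2)] $v=\sum_{\so(e)=v}ee^*$ if $v$ is regular.
\end{enumerate}
It is graded by giving $v,$ $e$ and $e^*$ the degrees $0,$ $1$ and $-1.$ If $E^0$ is finite, the sum of the vertices is the identity.

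We write $|\alpha|$ for the length of a path $\alpha,$ regard vertices as paths of length zero, and put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*.$ For paths with $|\beta|\leq|\mu|,$ the first three relations give
\begin{equation}\label{eq_paths}
\begin{array}{ll}
\beta^*\mu=\gamma\ \text{ and }\ \mu^*\beta=\gamma^* &\text{ if $\mu=\beta\gamma$ for a path $\gamma,$}\\
\beta^*\mu=\mu^*\beta=0&\text{ otherwise.}
\end{array}
\end{equation}
So, $L_K(E)_n$ is spanned by the elements $\alpha\beta^*$ with $\ra(\alpha)=\ra(\beta)$ and $|\alpha|-|\beta|=n.$

\subsection{The graded Grothendieck group}
Let $R=L_K(E).$ The shift $(n)P$ of a graded module $P$ has components $((n)P)_k=P_{n+k}.$ We write $\cong_{\gr}$ for a degree-preserving isomorphism and $\End_{\gr}(P)$ for the algebra of degree-preserving endomorphisms. Idempotents $p,q\in\End_{\gr}(P)$ are equivalent exactly when $pP\cong_{\gr}qP.$

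The graded isomorphism classes of finitely generated graded projective modules form a monoid $\V^\Gamma(R)$ under direct sum. Its group completion is $K_0^\Gamma(R),$ and $[P]$ always denotes the class of $P$ in this group. The positive elements are, by definition, those of the form $[P],$ and $\Gamma=\langle t\rangle$ acts by $t[P]=[(-1)P].$ A graded homomorphism $\phi:R\to S$ induces a $\Zset[\Gamma]$-linear map $K_0^\Gamma(\phi)$ which sends $[pR]$ to $[\phi(p)S]$ for every idempotent $p\in R_0.$ If $E^0$ is infinite, we use the same definitions for modules with $PR=P,$ as is customary for rings with homogeneous local units.

A finitely generated graded module has homogeneous generators $b_1,\ldots,b_m$ such that $b_i=b_iv_i$ for some vertices $v_i.$ So, if it is projective and $d_i=\deg b_i,$ it is graded isomorphic to a graded direct summand of
\begin{equation}\label{eq_M}
M=(-d_1)v_1R\oplus\cdots\oplus(-d_m)v_mR.
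\end{equation}
Finally, left multiplication by a path $\alpha$ is an isomorphism $\ra(\alpha)R\to\alpha\alpha^*R$ which raises degrees by $|\alpha|.$ Its inverse is left multiplication by $\alpha^*.$ Thus,
\begin{equation}\label{eq_class}
[\alpha\alpha^*R]=t^{|\alpha|}[\ra(\alpha)R].
\end{equation}

\section{Fullness}\label{section_fullness}

In the next two statements, $E$ is an arbitrary graph, $R=L_K(E),$ and $G$ is the $\Zset[\Gamma]$-submodule of $K_0^\Gamma(R)$ generated by the classes $[vR]$ for $v\in E^0.$

\begin{lemma}\label{lemma_matricial}
If $M$ is as in \eqref{eq_M}, then every finite subset of $\End_{\gr}(M)$ lies in a matricial subalgebra $B$ such that $[pM]\in G$ for every idempotent $p\in B.$
\end{lemma}
\begin{proof}
Call a matricial subalgebra with the last property {\em good}. The elements of $\End_{\gr}(M)$ are the matrices whose $(i,j)$-entry is in $v_iR_{d_j-d_i}v_j.$ So, this algebra is spanned by the {\em monomials} $(\alpha\beta^*)_{ij},$ with $\alpha\beta^*$ in position $(i,j)$ and zeros elsewhere, where
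\[\so(\alpha)=v_i,\quad \so(\beta)=v_j,\quad \ra(\alpha)=\ra(\beta),\quad d_i+|\alpha|=d_j+|\beta|.\]
Call the last integer the {\em level} of the expression $(\alpha\beta^*)_{ij}.$ The given finite subset can be written using a finite set $Z$ of edges. Let $A_n$ be the span of the monomials of level $n$ with all edges in $Z,$ and let $B_n=\sum_{k\leq n}A_k.$ The subset lies in $B_n$ for large $n,$ so it suffices to show that every $B_n$ is good.

By \eqref{eq_paths}, if the level of the first factor is at most that of the second, then
\begin{equation}\label{eq_product}
(\alpha\beta^*)_{ij}\,(\mu\nu^*)_{hl}=
\begin{cases}
(\alpha\gamma\nu^*)_{il}&\text{if $j=h$ and $\mu=\beta\gamma$ for a path $\gamma,$}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The symmetric formula holds when the first level is the larger one. In both cases, the resulting monomial has the larger of the two levels. Hence, $B_n$ is an algebra and $A_n$ is an ideal of $B_n.$

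{\bf Each $A_n$ is good.} For equal levels, the condition in \eqref{eq_product} is $(j,\beta)=(h,\mu).$ So, the finitely many monomials spanning $A_n$ multiply as matrix units indexed by the pairs $(i,\alpha),$ with one block for each value of $\ra(\alpha).$ This makes $A_n$ a quotient of a matricial algebra. By (M1) and (M2), $A_n$ is matricial and each of its idempotents is equivalent to an orthogonal sum of monomials $(\alpha\alpha^*)_{ii}.$ By \eqref{eq_class}, the image of such a monomial has the class $t^n[\ra(\alpha)R]\in G.$

{\bf Each $B_n$ is good.} We have $B_n=0$ for $n<\min_i d_i.$ Assume that $B_{n-1}$ is good, and let $u$ be the identity of $A_n.$ For $b\in B_n,$ both $ub$ and $bu$ are in $A_n,$ so $ub=ubu=bu.$ Hence, $\pi(b)=b-ub$ defines an algebra homomorphism on $B_n$ with kernel $A_n,$ and
\[B_n=A_n\times\pi(B_n)=A_n\times\pi(B_{n-1}).\]
By (M1), $B_n$ is matricial and, for each idempotent $p\in B_n,$ there is an idempotent $q\in B_{n-1}$ with $\pi(p)=\pi(q).$ The orthogonal decompositions $p=up+\pi(p)$ and $q=uq+\pi(q)$ give
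\[[pM]=[upM]+[qM]-[uqM].\]
This is in $G$ because $up,uq\in A_n$ and $q\in B_{n-1}.$
\end{proof}

\begin{corollary}\label{corollary_tools}
Let $P$ and $Q$ be finitely generated graded projective $R$-modules.
\begin{enumerate}[\upshape(1)]
\item $[P]\in G.$ So, the classes $[vR]$ generate $K_0^\Gamma(R)$ over $\Zset[\Gamma].$
\item If $[P]=[Q],$ then $P\cong_{\gr}Q.$ In particular, $[P]=0$ implies $P=0.$
\item If $[P]=a_1+\cdots+a_n$ with all $a_i\geq0,$ then $P=P_1\oplus\cdots\oplus P_n$ for graded submodules $P_i$ with $[P_i]=a_i.$
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), write $P\cong_{\gr}pM$ for an idempotent $p\in\End_{\gr}(M)$ and apply the lemma to $\{p\}.$

For (2), we have $P\oplus N\cong_{\gr}Q\oplus N$ for a finitely generated graded projective module $N.$ Choose $M$ with $P\oplus Q\oplus N$ as a graded direct summand, and let $p,q,h$ be the projections onto these three modules. Then $p+h=xy$ and $q+h=yx$ for some $x,y\in\End_{\gr}(M).$ Take a matricial subalgebra containing $p,q,h,x,y.$ In each of its factors,
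$\operatorname{rank}p+\operatorname{rank}h=\operatorname{rank}q+\operatorname{rank}h.$
By (M2), $p\sim q,$ so $P\cong_{\gr}Q.$

For (3), choose modules with the classes $a_i$ and apply (2) to their direct sum and $P.$
\end{proof}

\begin{theorem}[Fullness]\label{theorem_fullness}
Let $E$ and $F$ be graphs such that $E^0$ and $F^0$ are finite and $E^1$ is countable, and let $R=L_K(E)$ and $S=L_K(F).$ Every order-preserving $\Zset[\Gamma]$-module homomorphism $f:K_0^\Gamma(R)\to K_0^\Gamma(S)$ with $f([R])=[S]$ is equal to $K_0^\Gamma(\phi)$ for some unital graded algebra homomorphism $\phi:R\to S.$ If $f$ is injective, then so is every such $\phi.$
\end{theorem}
\begin{proof}
Left multiplication identifies $S$ with the endomorphism algebra of the right module $S,$ and $S_n$ with the endomorphisms which raise degrees by $n.$ We define $\phi$ by making the generators of $R$ act on this module.

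{\bf Splitting the module.} As $[S]=\sum_{v\in E^0}f([vR]),$ Corollary \ref{corollary_tools}(3) gives
\[S=\bigoplus_{v\in E^0}P_v\quad\text{with}\quad[P_v]=f([vR]).\]
Fix $v,$ and let $e_1,e_2,\ldots$ be the empty, finite or infinite list of the edges it emits. The classes $c_n=[(v-\sum_{i\leq n}e_ie_i^*)R]$ are positive, and $c_{n-1}=t[\ra(e_n)R]+c_n$ by \eqref{eq_class}. Starting from $C_0=P_v,$ use Corollary \ref{corollary_tools}(3) repeatedly to write
\[C_{n-1}=Q_{e_n}\oplus C_n\quad\text{with}\quad[Q_{e_n}]=t[P_{\ra(e_n)}]\ \text{ and }\ [C_n]=f(c_n).\]
After $n$ steps,
\begin{equation}\label{eq_split}
S=Q_{e_1}\oplus\cdots\oplus Q_{e_n}\oplus C_n\oplus\bigoplus_{w\neq v}P_w.
\end{equation}
Do this for every vertex. Let $p_v$ be the projection of $S=\bigoplus_wP_w$ onto $P_v,$ and let $q_{e_n}$ be the projection onto $Q_{e_n}$ in \eqref{eq_split}. Since $Q_{e_k}\subseteq C_n$ for $k>n,$ each $q_e$ vanishes on $Q_g$ for every edge $g\neq e.$ If $v$ is regular and emits exactly $n$ edges, then $c_n=0,$ so $C_n=0$ by Corollary \ref{corollary_tools}(2). In this case, $p_v=\sum_{\so(e)=v}q_e.$

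{\bf Defining the lift.} By Corollary \ref{corollary_tools}(2), there are isomorphisms $\theta_e:P_{\ra(e)}\to Q_e$ which raise degrees by one. Put
\[\phi(v)=p_v,\qquad\phi(e)=\theta_e\,p_{\ra(e)},\qquad\phi(e^*)=\theta_e^{-1}q_e.\]
The relation (V) is clear. The relation (E) holds because $\phi(e)$ maps $P_{\ra(e)}$ into $P_{\so(e)},$ $\phi(e^*)$ maps $P_{\so(e)}$ into $P_{\ra(e)},$ and each of them vanishes on the other summands $P_w.$ The equalities
\[\phi(e^*)\phi(g)=\theta_e^{-1}q_e\theta_g\,p_{\ra(g)}=\delta_{e,g}\,p_{\ra(e)}\quad\text{and}\quad\phi(e)\phi(e^*)=q_e\]
give (CK1) and (CK2). So, $\phi$ extends to a graded algebra homomorphism, which is unital as $\sum_vp_v=1.$ Since $[\phi(v)S]=[P_v]=f([vR])$ for every $v,$ Corollary \ref{corollary_tools}(1) gives $K_0^\Gamma(\phi)=f.$

{\bf Injectivity.} Let $\phi$ be any graded lift of $f$ with a nonzero kernel. The kernel contains a nonzero homogeneous element $a,$ say of degree $n.$ If $n\geq0,$ then $a$ is a linear combination of elements $\alpha\beta^*$ with $|\alpha|\geq n.$ By \eqref{eq_paths}, $a=\sum_\mu\mu\mu^*a,$ where $\mu$ runs over the distinct initial subpaths of length $n$ of these paths $\alpha.$ So, some $\mu^*a$ is nonzero. Symmetrically, if $n<0,$ then $a\mu\neq0$ for some path $\mu$ of length $-n.$

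In either case, $\ker\phi$ contains a nonzero element of $R_0=\End_{\gr}(R).$ By Lemma \ref{lemma_matricial} for $M=\bigoplus_vvR=R$ and by (M1), it contains a nonzero idempotent $p\in R_0.$ Then $f([pR])=[\phi(p)S]=0,$ while $[pR]\neq0$ by Corollary \ref{corollary_tools}(2). Thus, $f$ is not injective.
\end{proof}

\section{Weak faithfulness}\label{section_faithfulness}

Corollary \ref{corollary_tools} also determines how far a lift is unique. The next statement is a form of \cite[Theorem 4.1]{Vas}, and the conjugating element is assembled in the usual way, as it is there and in \cite[Corollary 3.5]{Arnone}.

\begin{theorem}[Weak faithfulness]\label{theorem_faithfulness}
Let $R=L_K(E)$ and $S=L_K(F)$ for arbitrary graphs $E$ and $F.$ For graded algebra homomorphisms $\phi,\psi:R\to S,$ the following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item $K_0^\Gamma(\phi)=K_0^\Gamma(\psi).$
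\item $\phi(p)\sim\psi(p)$ in $S_0$ for every idempotent $p\in R_0.$
\item $\phi(v)\sim\psi(v)$ in $S_0$ for every $v\in E^0.$
\end{enumerate}
For finite $E$ and $F,$ one can add the following condition to the list.
\begin{enumerate}
\item[\upshape(4)] Some invertible $z\in S_0$ satisfies $z\psi(a)z^{-1}=\phi(a)$ for all $a\in E^0\cup\{ee^*\mid e\in E^1\}.$
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{corollary_tools}(2) gives (1) $\Rightarrow$ (2), and Corollary \ref{corollary_tools}(1) gives (3) $\Rightarrow$ (1). Each of (2) and (4) clearly implies (3).

Assume (1) for finite graphs, and list the elements $ee^*$ and the sinks of $E$ as $a_1,\ldots,a_n.$ These are orthogonal idempotents with sum $1.$ Put $p_i=\phi(a_i),$ $q_i=\psi(a_i),$ $p_0=1-\phi(1)$ and $q_0=1-\psi(1).$ Then $[p_iS]=[q_iS]$ for $0\leq i\leq n,$ so Corollary \ref{corollary_tools}(2) gives $x_i\in p_iS_0q_i$ and $y_i\in q_iS_0p_i$ with $x_iy_i=p_i$ and $y_ix_i=q_i.$ The element $z=\sum_ix_i$ has the inverse $\sum_iy_i,$ and $zq_iz^{-1}=p_i.$ As every vertex is a sum of some of the $a_i,$ (4) follows.
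\end{proof}

The remaining conditions of \cite[Theorem 4.1]{Vas} lie between (2) and (3) or between (4) and (3). For those which involve a pair $x,y,$ take $x=z\psi(1)$ and $y=\psi(1)z^{-1}.$

Condition (4) cannot be extended to the edges, as shown in \cite[Example 6.7]{AP} and \cite[Example 4.2]{Vas}. The computation in the second example is shorter if its sink is deleted.

\begin{example}
Let $E$ have one vertex and two loops $e$ and $g,$ and let $\psi$ be the graded automorphism of $L_K(E)$ which interchanges the loops. By Corollary \ref{corollary_tools}(1), $K_0^\Gamma(\psi)$ is the identity. Suppose that $z\in L_K(E)_0$ satisfies $z\psi(e)=ez.$ Then $z=(e^*)^nzg^n$ for every $n\geq1.$ By \eqref{eq_paths}, $(e^*)^n\alpha\beta^*g^n=0$ whenever $|\alpha|=|\beta|<n.$ Taking $n$ large gives $z=0,$ so $z$ is not invertible.
\end{example}

\section{Some reflections on the hypotheses}\label{section_reflections}

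\subsection{Allowing infinitely many vertices}
In \cite[Section 5.1]{Vas}, it is asked whether fullness holds for non-unital algebras when generating intervals replace order-units. It does if $E$ is countable, for any $F.$ The generating interval of $R=L_K(E)$ consists of the classes $a$ such that $0\leq a\leq[wR]$ for some finite sum $w$ of distinct vertices. Let $f$ be an order-preserving $\Zset[\Gamma]$-module homomorphism which maps this interval into that of $S=L_K(F).$

List the vertices of $E$ as $v_1,v_2,\ldots.$ Suppose that orthogonal idempotents $p_{v_1},\ldots,p_{v_{n-1}}\in S_0$ with $[p_{v_i}S]=f([v_iR])$ have been chosen, and let $p$ be their sum. Take a finite sum $w$ of distinct vertices of $F$ large enough that $p\in wSw$ and $\sum_{i\leq n}f([v_iR])\leq[wS].$ Then $0\leq f([v_nR])\leq[(w-p)S],$ so Corollary \ref{corollary_tools}(3) gives the next idempotent $p_{v_n}$ in $\End_{\gr}((w-p)S)=(w-p)S_0(w-p).$

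Now put $P_v=p_vS$ and split each $P_v$ as in the proof of Theorem \ref{theorem_fullness}. The homomorphisms $P_{v'}\to P_v$ are the left multiplications by the elements of $p_vSp_{v'}.$ So, the same formulas define elements $\phi(v),\phi(e),\phi(e^*)$ of $S,$ and the same verification gives a graded homomorphism $\phi$ with $K_0^\Gamma(\phi)=f.$

\subsection{Countability is needed}
Consider a graph with two vertices $v$ and $w$ and infinitely many edges, all from $v$ to $w.$ For this example only, we use the presentation (a), in the form recalled in \cite[Section 2.6]{Vas}. It states that the $\Gamma$-monoid $\V^\Gamma$ of this graph has a generator $b,$ representing $w,$ and generators $c_Z,$ representing $v-\sum_{e\in Z}ee^*$ for finite sets $Z$ of edges, subject to $c_Z=c_W+|W\setminus Z|\,tb$ for $Z\subseteq W.$

Hence, $K_0^\Gamma$ is the free $\Zset[\Gamma]$-module on $b$ and $c=c_\emptyset.$ Its order-unit is $b+c,$ and its positive cone is generated by the shifts of $b$ and of $c-ntb$ for $n\geq0.$ None of this depends on the number of edges. So, if $E$ and $F$ are such graphs with $E^1$ uncountable and $F^1$ countable, their pointed groups are isomorphic. A lift $L_K(E)\to L_K(F)$ of the isomorphism would be injective by the last step of the proof of Theorem \ref{theorem_fullness}, which does not use countability. This is impossible, since $L_K(E)$ has uncountable dimension over $K$ and $L_K(F)$ has countable dimension.

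\end{document}
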